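\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\HH{\boldsymbol{H}}
\newcommand\TT{\mathbb{T}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\cV{\mathcal{V}}
\newcommand\cC{\mathcal{C}}
\newcommand\one{\mathbf{1}}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\val{\mathrm{val}}
\newcommand\wt{\mathrm{wt}}
\newcommand\unsat{\mathrm{unsat}}
\newcommand\bck[1]{\left\langle{#1}\right\rangle}

\begin{document}
\title{Catching the Regular $k$-NAESAT Threshold with Worst-Case Literals}
\author{Claude}
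\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Thresholds in random constraint satisfaction problems are computed for instances in which both the hypergraph and the signs of the literals are random. We prove that on the random $d$-regular $k$-uniform hypergraph an adversary gains next to nothing by choosing the signs. For every $k$ and $d$, with high probability \emph{each} of the $2^{dn}$ signings admits an assignment that violates at most $o(n)$ more NAE-clauses than the optimum for random signs. In particular, all signings are nearly satisfiable right up to the exact satisfiability threshold. This follows from a large deviations theorem: the probability that the optimum falls linearly below its typical value is $n^{-\Omega(n)}$. The same bound holds for the independence number and the maximum $q$-cut of random regular graphs, and the order $n\ln n$ of the exponent is best possible. This establishes a sparse, zero-temperature version of a prediction of Dotsenko, Franz and M\'ezard (J.\ Phys.\ A 1994). The proof combines an interpolation inequality for negative moments with an optimal local algorithm for spatially coupled instances.
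\end{abstract}

\section{Introduction}

For many random constraint satisfaction problems (`CSPs') the threshold for the existence of solutions is by now understood. In random $k$-NAESAT, Coja-Oghlan and Panagiotou~\cite{CP} located it up to an error that is exponentially small in $k$, by building the Survey Propagation formalism into a second moment argument. Ding, Sly and Sun~\cite{DSS} then determined the exact threshold of the regular model for large $k$.

These arguments exploit all the randomness of the instance, and they do not tell us how much of it is needed. The question is a basic one, because the physics calculations refer to little more than the tree-like local structure of the formula. Suppose, for instance, that an adversary inspects the random hypergraph and then picks the signs. Can he make the formula harder to satisfy than a typical one? Near the threshold the solutions form tiny, rigid clusters that no known algorithm finds, and he has exponentially many signings with which to attack them.

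In this paper we show that in the regular model he cannot, up to $o(n)$ clauses. Our argument works for every clause length and every degree. It does not require knowing the threshold or the geometry of the solution space.

To state the result, let $V$ be a set of $n$ variables, each with $d$ \emph{half-edges}, and assume that $k$ divides $dn$. Let $\HH$ be a uniformly random partition of the half-edges into ordered $k$-tuples, the \emph{clauses}. A \emph{signing} $s$ declares each half-edge a positive or a negative literal. An assignment violates a clause if all $k$ literals take the same value. Let $\unsat(\HH,s)$ be the least number of clauses violated by an assignment, and let $\boldsymbol s$ be a uniformly random signing.

\begin{theorem}\label{Thm_NAE}
For all $k\geq3$ and $d\geq2$ the limit $e_{k,d}=\lim_{n\to\infty}\frac1n\Erw[\unsat(\HH,\boldsymbol s)]$ exists. For every $\eps>0$ there is $\kappa>0$ such that for large $n$
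\begin{equation}\label{eqNAE}
\pr\Big[\max_s\,\unsat(\HH,s)\geq(e_{k,d}+\eps)n\Big]\leq n^{-\kappa n}.
\end{equation}
\end{theorem}

By~\cite{DSS}, for $k\geq k_0$ there is an explicit $d_*(k)$ such that with high probability (`w.h.p.') the randomly signed formula is satisfiable if $d<d_*(k)$ and unsatisfiable if $d>d_*(k)$. Hence for every $d<d_*(k)$, w.h.p.\ \emph{all} signings of $\HH$ admit an assignment that violates only $o(n)$ clauses.

The theorem has two limitations. First, it allows $o(n)$ violated clauses. Some slack is unavoidable in~(\ref{eqNAE}), as bounded unsatisfiable subformulas can occur with inverse polynomial probability. We do not prove that w.h.p.\ all signings are \emph{exactly} satisfiable. Second, the theorem concerns the regular model. With the Poisson degrees of~\cite{CP} the local structure can be distorted at a cost of merely $\exp(-O(n))$, and our proof does not cover that model.

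\section{Overfrustration and lower tails}

\noindent{\bf\em The physics prediction.}
Dotsenko, Franz and M\'ezard~\cite{DFM} studied spin glasses whose couplings adapt so as to increase frustration, by weighting each instance with a negative power of its partition function. For the Sherrington--Kirkpatrick model without external field they predicted that no fixed negative power changes the free energy. In other words, `overfrustrated' instances are superexponentially rare. Theorem~\ref{Thm_NAE} is a consequence of a result of this kind for sparse instances, which we prove for the following class of problems.

Fix $k,d\geq2$, a set $\Omega$ of $q\geq2$ \emph{spins} and a group $\cG$ of permutations of $\Omega$. Also fix a $\cG$-invariant set $\Omega_0\subset\Omega$ and a $\cG$-invariant function $w:\Omega\to[0,1]$. A signing assigns an element $s_h\in\cG$ to each half-edge $h$. Under $\sigma:V\to\Omega$, a half-edge $h$ of the variable $v$ takes the value $\sigma_h=s_h(\sigma(v))$. A clause is \emph{violated} if all its half-edges take the same value and this value lies in $\Omega_0$. Set
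$$\val(\sigma)=\sum_{v\in V}w(\sigma(v))-\#\{\text{violated clauses}\},\qquad\OPT=\max_\sigma\val(\sigma),$$
and define
$$\phi=\limsup_{n\to\infty}\frac1n\Erw[\OPT(\HH,\boldsymbol s)].$$
Then $k$-NAESAT is the case $\Omega=\Omega_0=\{0,1\}$, $\cG=S_2$, $w=0$. Graph $q$-coloring is the case $k=2$, $\Omega_0=\Omega$, $w=0$. For $k=2$, $\Omega=\{0,1\}$, $\Omega_0=\{1\}$, $w(\omega)=\omega$ and trivial $\cG$, the optimum is the independence number.

\begin{theorem}\label{Thm_tail}
For every $\eps>0$ there is $\kappa>0$ such that for large $n$
$$\pr\Big[\min_s\,\OPT(\HH,s)\leq(\phi-\eps)n\Big]\leq n^{-\kappa n}.$$
\end{theorem}

In particular the $\limsup$ is a limit, and Theorem~\ref{Thm_NAE} follows. The bound $\OPT\geq(\phi-o(1))n$ also holds w.h.p.\ in any ensemble whose density with respect to $\HH$ is at most $n^{o(n)}$. Thus, no hidden structure of probability $\exp(-O(n))$ can lower the optimum by a linear amount.

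\begin{corollary}\label{Cor_graphs}
Let $G$ be a uniformly random simple $d$-regular graph on $n$ vertices, $d\geq3$.
\begin{enumerate}
\item The probability that the independence number or the maximum $q$-cut of $G$ is $\eps n$ below its expectation is at most $n^{-\kappa n}$ for large $n$, where $\kappa=\kappa(d,q,\eps)>0$.
\item Suppose that $G$ is $q$-colorable with probability bounded away from zero. Then w.h.p., for every assignment of lists of $q$ colors, all but $o(n)$ vertices can be properly colored from their lists. The same holds for all $q$-fold correspondence (DP) covers.
\end{enumerate}
\end{corollary}

The order $n\ln n$ of the exponent cannot be improved. Indeed, if $d+1$ divides $n$, then with probability $n^{-O(n)}$ the graph $G$ is a disjoint union of cliques. Its independence number is then $n/(d+1)$, whereas by Brooks' theorem it is typically at least $n/d$.

\smallskip
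\noindent{\bf\em Moments, martingales and local algorithms.}
The second moment method combined with Azuma's inequality bounds the lower tail by $\exp(-\Omega(\eps^2)n)$. This is far too weak for a union bound over all signings. By contrast, a \emph{local algorithm} performs equally well on all tree-like instances, however they were chosen. But local algorithms do not reach the optimum. For example, for large $d$ they find only about half of a maximum independent set~\cite{GS,RV}.

We get around this barrier by supplying the algorithm with advice. In a \emph{spatially coupled} formula the variables have positions on a long path, and each clause joins variables that are close together. We will show that, given such positions, a local algorithm does attain the value $\phi$.

Of course, $\HH$ has no such structure. The link is an interpolation inequality: coupling can only increase the \emph{negative} moments of the partition function. This is not quite enough, because a negative moment is dominated by atypical formulas, and in these the coupling may have been undone. Therefore, we couple in $\Theta(\ln n)$ independent directions at once. To spoil a constant fraction of the directions has probability $n^{-\Omega(n)}$, and along the others the algorithm succeeds.

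\section{Related work}

\noindent{\bf\em Thresholds and large deviations.}
Achlioptas and Moore~\cite{AM} introduced the second moment method to random $k$-NAESAT, and~\cite{CP,DSS} carried it beyond condensation. The independence ratio of random regular graphs of large degree was determined in~\cite{DSS2}. Recently, Carenini~\cite{Car} proved that the random $k$-SAT threshold exists for all $k$, and Achlioptas and Vorobyev~\cite{AV} identified it. Zakharov~\cite{Zak} proved existence for $k$-NAESAT and hypergraph $2$-coloring. The free energy of random $k$-SAT is given by the M\'ezard--Parisi formula~\cite{Pan}. These results concern typical instances, and the proof of Theorem~\ref{Thm_tail} uses none of them.

For Gaussian spin glasses, Talagrand~\cite{Tal} studied real moments of the partition function by interpolation. In the Gaussian setting, strong lower tail bounds for convex functions are also available~\cite{PV}. We are not aware of a counterpart for sparse instances. Bounds that hold for all triangle-free graphs, such as Shearer's~\cite{Sh}, miss the independence number of random regular graphs of large degree by a factor of two. List and correspondence colorings of random graphs were studied in~\cite{AKS,DY}.

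\smallskip
\noindent{\bf\em Spatial coupling and entropy inequalities.}
Our proof borrows several ideas. The convexity behind Lemma~\ref{Lemma_inter} is that of the interpolation method~\cite{BGT,FL,GT}. That spatial coupling makes local decoding optimal was discovered in coding theory~\cite{KRU}. Hassani, Macris and Urbanke~\cite{HMU} introduced coupled CSPs and compared them to uncoupled ones by interpolation. The use of a coupled system to prove theorems about an uncoupled one goes back to~\cite{AHMU,GMU}. Proposition~\ref{Prop_front} is an entropy version of the shift argument for the potential function of~\cite{KYMP}. The Bethe entropy of Section~\ref{Sec_alg} and its monotonicity are from Bowen's work on the $f$-invariant~\cite{Bowen}. First moment inequalities such as Lemma~\ref{Lemma_first} appear in~\cite{BS,Bowen2}.

\section{Negative moments and spatial coupling}\label{Sec_neg}

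{\em From here on a \emph{formula} $\Phi$ is any set of disjoint signed clauses. Half-edges that occur in no clause are \emph{free}, and $\Phi$ is \emph{complete} if there are none. We view $\Phi$ as a bipartite graph on variables and clauses.}

\smallskip
For $\beta>0$ let $Z(\Phi)=\sum_\sigma\exp(\beta\val(\sigma))$. We write $\bck\cdot$ for the average over independent samples $\sigma=\sigma^1,\sigma^2,\ldots$ from the corresponding Gibbs measure. With $\psi_c(\sigma)=1-(1-e^{-\beta})\one\{\sigma\text{ violates }c\}$, adding a clause $c$ multiplies $Z$ by $\bck{\psi_c}$.

A \emph{geometry} is a probability distribution $\mu(x,z)$ on a finite set of pairs. We call $x\in\cX$ a \emph{variable position} and $z$ a \emph{clause position}, and we write $\mu(x),\mu(z),\mu(x|z)$ for the marginals and conditionals. The \emph{trivial} geometry $\mu^\circ$ and the \emph{diagonal} geometry $\mu^\bullet$ have the same $x$-marginal as $\mu$. In the former $z$ is a constant $*$, and in the latter $z=x$.

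Fix a position for each variable, such that at most $2\mu(x)n$ variables are at $x$. From now on each clause carries a position, too. For a parameter $\zeta>0$, a clause at $z$ whose variables are at $x_1,\ldots,x_k$ has weight
$$\wt_\mu(c)=\zeta(dn)^{1-k}\mu(z)\prod_{j=1}^k\frac{\mu(x_j|z)}{\mu(x_j)}.$$
For $\theta\geq0$ define the negative moment
$$M_\mu(\theta)=\sum_\Phi Z(\Phi)^{-\theta}\prod_{c\in\Phi}\wt_\mu(c).$$
Let $\pr_{\mu,\theta}$ be the distribution on formulas that is proportional to the summands. We use this construction in two ways. With \emph{fixed signs}, a signing is given in advance. With \emph{random signs}, each clause carries its own $k$ signs and its weight is divided by $|\cG|^k$.

For $\ell\geq0$ and $\omega\in\Omega_0^\ell$ let
$$Q_z(\omega)=\frac1{dn}\sum_{h\text{ free}}\frac{\mu(x_h|z)}{\mu(x_h)}\one\{(\sigma^1_h,\ldots,\sigma_h^\ell)=\omega\},\qquad Q(\omega)=\sum_z\mu(z)Q_z(\omega).$$
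Here $x_h$ is the position of the variable of $h$. With random signs the indicator is averaged over $s_h$. For $\ell=0$, the number $Q(\emptyset)$ is the fraction of free half-edges. Let $\gamma_\ell=\binom{\theta+\ell-1}{\ell}(1-e^{-\beta})^\ell$, so that $\sum_\ell\gamma_\ell=e^{\theta\beta}$. Finally, let $\rho(\mu)$ be $e^{\theta\beta}$ times the total weight of the $k$-tuples that repeat a half-edge. Then
\begin{equation}\label{eqrho}
\rho(\mu)\leq k^2\zeta e^{\theta\beta}\big(\min_x\mu(x)\big)^{1-k}.
\end{equation}

\begin{lemma}\label{Lemma_inter}
Let $\mu_t=(1-t)\mu+t\mu^\circ$. With fixed or random signs we have
$$-\frac{\partial}{\partial t}\ln M_{\mu_t}(\theta)\geq\zeta dn\,\Gamma(t)-\rho(\mu),\quad\text{where}\quad
\Gamma(t)=\Erw_{\mu_t,\theta}\sum_{\ell\geq0}\gamma_\ell\sum_{\omega\in\Omega_0^\ell}\Big\langle\sum_z\mu(z)Q_z(\omega)^k-Q(\omega)^k\Big\rangle\geq0.$$
Moreover,
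\begin{equation}\label{eqsandwich}
\ln M_{\mu^\circ}(\theta)-\rho(\mu)\leq\ln M_\mu(\theta)\leq\ln M_{\mu^\bullet}(\theta)+\rho(\mu^\bullet).
\end{equation}
\end{lemma}
\begin{proof}
Under $\mu_t$ the clauses at $*$ have weight $t\,\wt_{\mu^\circ}$ and the others have weight $(1-t)\wt_\mu$. Hence
$$-\frac{\partial}{\partial t}\ln M_{\mu_t}(\theta)=\Erw_{\mu_t,\theta}\sum_{c}(\wt_\mu(c)-\wt_{\mu^\circ}(c))\bck{\psi_c}^{-\theta},$$
where $c$ ranges over the clauses that can be formed from free half-edges. By the binomial series,
$$\bck{\psi_c}^{-\theta}=\sum_\ell\gamma_\ell\sum_{\omega\in\Omega_0^\ell}\Big\langle\prod_{h\in c}\one\{(\sigma_h^1,\ldots,\sigma_h^\ell)=\omega\}\Big\rangle.$$
Allowing repeated half-edges increases $\sum_c\wt_\mu(c)\bck{\psi_c}^{-\theta}$ by at most $\rho(\mu)$, and turns this sum into
$$\zeta dn\sum_\ell\gamma_\ell\sum_\omega\Big\langle\sum_z\mu(z)Q_z(\omega)^k\Big\rangle.$$
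For $\mu^\circ$ the inner sum is $Q(\omega)^k$. Together with Jensen's inequality this proves the first assertion, and thus the left half of~(\ref{eqsandwich}). For the right half, interpolate between $\mu^\bullet$ and $\mu$ in the same way. The quantities $Q_x^\bullet$ of the diagonal geometry satisfy $Q_z=\sum_x\mu(x|z)Q^\bullet_x$, so Jensen's inequality applies again.
\end{proof}

A geometry also defines a distribution on the positions of the nodes of any tree of variables and clauses. Draw the position of one variable from $\mu(x)$, and propagate it along the edges independently via $\mu(z|x)$ and $\mu(x|z)$. This \emph{tree law} is
\begin{equation}\label{eqtreelaw}
\prod_v\mu(x_v)\prod_c\Big(\mu(z_c)\prod_{v\in c}\frac{\mu(x_v|z_c)}{\mu(x_v)}\Big).
\end{equation}
Let $\val_v(\sigma)$ be $w(\sigma(v))$ minus $1/k$ times the number of half-edges of $v$ that lie in violated clauses. Thus, $\val=\sum_v\val_v$. In Section~\ref{Sec_alg} we prove the following.

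\begin{proposition}\label{Prop_alg}
For every $\eps>0$ there are a geometry $\mu$ with uniform $x$-marginal, a number $r$, and a randomized algorithm that maps formulas with positions to assignments $\sigma$, with the following properties.
\begin{enumerate}
\item The law of $\val_v(\sigma)$ depends only on the \emph{neighborhood} of $v$, i.e., on the subformula formed by the clauses within distance $r$ of $v$, and on its positions.
\item Fix any neighborhood that is a tree. It may have arbitrary signs and free half-edges. If its positions are drawn from the tree law, then $\Erw[\val_v(\sigma)]\geq\phi-\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_tail} (assuming Proposition~\ref{Prop_alg})]
As there are only $\exp(O(n))$ signings, we may fix one signing $s$. Let $\zeta=1$ and $\beta=4\ln(q)/\eps$, and apply Proposition~\ref{Prop_alg} with $\eps/8$. Set
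$$\theta=\alpha\ln n,\qquad D=\lceil K\theta\rceil,\qquad\nu=\mu^{\otimes D}.$$
We will choose the constant $K$ large and then the constant $\alpha>0$ small. The constants $C,\delta>0$ below do not depend on $K$ or $\alpha$. Distribute the variables as evenly as possible over the $|\cX|^D=n^{O(K\alpha)}$ positions of $\nu$.

Consider a formula with $\nu$-positions. Let $u_i(v)$ be the expectation of $\val_v$ when the algorithm is given the $i$th coordinate of all positions. Call the neighborhood of $v$ \emph{bad} if it contains a cycle or if $\frac1D\sum_iu_i(v)<\phi-\eps/4$. The weight of a neighborhood is the product of the weights of its clauses. We claim that the total weight of all possible bad neighborhoods is at most
\begin{equation}\label{eqbad}
Cn\,(e^{-\delta D}+n^{-1/2})\leq2Cn\,e^{-\delta D}.
\end{equation}
Indeed, once the names of the variables and all positions are forgotten, only a bounded number of shapes remain. A tree with $j$ clauses has $1+(k-1)j$ variables. Hence, its copies with prescribed positions have total weight at most $Cn$ times the probability of these positions under the tree law~(\ref{eqtreelaw}) of $\nu$. Under this law the $u_i(v)$ are independent and bounded, with mean at least $\phi-\eps/8$. Thus, Hoeffding's inequality gives the first term. A shape with $j$ clauses and a cycle has at most $(k-1)j$ variables. Its copies therefore weigh at most $C|\cX|^{D(k-1)j}\leq C\sqrt n$ if $\alpha$ is small. This proves~(\ref{eqbad}).

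Call a formula \emph{good} if at most $\eps n/(4d+4)$ variables have bad neighborhoods. Running the algorithm on a random coordinate shows that a good formula has $\OPT\geq(\phi-\eps/2)n$. Any other formula contains $N=\lceil\delta n\rceil$ disjoint bad neighborhoods, because degrees are bounded. The total weight of all formulas is at most $\exp(\sum_c\wt_\nu(c))\leq e^{Cn}$. Consequently, by~(\ref{eqbad}) the formulas that are not good weigh at most
$$e^{Cn}(2Cne^{-\delta D})^N/N!\leq\exp(O(n)-\delta^2K\theta n).$$
Since $\ln Z\geq\beta\,\OPT\geq-\beta dn$ and $\phi\leq1$, the choice $K=\beta(d+1)/\delta^2$ yields
\begin{equation}\label{equpper}
M_\nu(\theta)\leq\exp\big(O(n)-\theta\beta(\phi-\eps/2)n\big).
\end{equation}
For small $\alpha$ we have $\rho(\nu)=o(n)$ by~(\ref{eqrho}). Hence, by Lemma~\ref{Lemma_inter}, the bound~(\ref{equpper}) holds for $M_{\nu^\circ}(\theta)$ as well.

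In the trivial geometry all complete formulas have the same weight. With $m=dn/k$, their total weight is $(dn)^{(1-k)m}(dn)!/m!\geq e^{-dn}$. Moreover, $\OPT\leq(\phi-\eps)n$ implies $\ln Z\leq\beta(\phi-3\eps/4)n$. Therefore,
$$\pr[\OPT(\HH,s)\leq(\phi-\eps)n]\leq e^{dn+\theta\beta(\phi-3\eps/4)n}M_{\nu^\circ}(\theta)\leq\exp\big(O(n)-\alpha\ln(q)\,n\ln n\big).\qedhere$$
\end{proof}

\section{The local algorithm}\label{Sec_alg}

\noindent{\bf\em Processes on the tree.}
Let $\TT$ be the infinite bipartite tree in which variables have degree $d$ and clauses have degree $k$, with all signs trivial. We order the edges at each node cyclically. The automorphisms that preserve node types and cyclic orders act simply transitively on the edges. Thus, the surroundings of each edge have canonical coordinates. In a finite formula, the cyclic orders come from the numbering of the half-edges and from the order of the tuples.

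All random labelings of $\TT$ below take finitely many values, and their joint law is invariant under these automorphisms. For a labeling $Y$ of the edges, let $Y_e$ be the label of a fixed edge $e=\{v,c\}$. Let $Y_v$ and $Y_c$ list the labels around $v$ and $c$, starting from $e$. The \emph{Bethe entropy} of $Y$ is
$$B(Y)=H(Y_v)+\frac dkH(Y_c)-dH(Y_e).$$
It is additive over independent labelings.

Think of $Y_e$ as the transcript of a conversation between the two ends of $e$. In a \emph{round}, all nodes of one type append a symbol to the transcripts of their edges. Let $Y'$ be the result. Let $u\in\{v,c\}$ be the sender and $u'$ the receiver, and put $n_v=1$, $n_c=d/k$. Then
\begin{equation}\label{eqround}
B(Y')-B(Y)=n_uH(Y'_u|Y_u)-\big[dH(Y'_e|Y_e)-n_{u'}H(Y'_{u'}|Y_{u'})\big].
\end{equation}
We call the first term the \emph{fresh entropy} of the round and the bracket its \emph{mismatch}. The mismatch is non-negative by subadditivity of entropy. It vanishes if the symbols arriving at $u'$ look as though each had been generated independently from the transcript of its own edge.

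Suppose that the transcript of each edge contains certain labels of its two ends. By forwarding these labels for $2T$ rounds, we can add to each transcript the labels of all nodes within distance $T$ of the edge. We call this \emph{flooding}. It uses no fresh entropy, so~(\ref{eqround}) yields

\begin{fact}\label{Fact_flood}
Flooding does not increase $B$.
\end{fact}

A \emph{process} is an invariant random assignment $\sigma$ of spins to the variables of $\TT$ whose law is also invariant under $\cG$. Its \emph{value} is $\Erw[\val_v(\sigma)]$. Let $\lambda^R_e$ record the spins within distance $R$ of $e$.

The \emph{$(W,L)$-chain} is the geometry in which $x$ is uniform on $\{1,\ldots,L\}$ and $z-x$ is independent and uniform on $\{0,\ldots,W-1\}$. Draw positions on $\TT$ from its tree law, independently of $\sigma$. Let $\tau_e$ be the pair of positions of the ends of $e$. For $0\leq x\leq L$, let $Y_e^{x,T}$ record the positions of all nodes within distance $T$ of $e$, together with the spins of those whose position is at most $x$. In Appendix~\ref{Apx_process} we extract from the Gibbs measure a process with the following property.

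\begin{proposition}\label{Prop_process}
There is a process $\sigma$ of value at least $\phi$ such that $B(Y^{x,T})\geq B(\tau)$ for every chain and all $x,T$.
\end{proposition}

Fix this process. Taking $x=0$ and using Fact~\ref{Fact_flood}, we get $B(Y^{0,T})=B(\tau)$. Taking $x=L$ then shows that
\begin{equation}\label{eqf}
B(Y^{L,T})-B(\tau)=B(\lambda^T)\geq0.
\end{equation}
Thus, by Fact~\ref{Fact_flood}, $B(\lambda^R)$ decreases to a limit $f\geq0$ as $R\to\infty$.

\smallskip
\noindent{\bf\em Sweeping the chain.}
We reveal the spins in the order of their positions. Given that $v$ is at position $x$, let $A_x$ be the conditional entropy of $\sigma(v)$ given all positions and all spins at positions less than $x$. The next result, proved in Appendix~\ref{Apx_front}, says that this sweep wastes no entropy.

\begin{proposition}\label{Prop_front}
For every $\eta>0$ there is a chain such that $\frac1L\sum_{x=1}^LA_x<f+\eta$.
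\end{proposition}

A \emph{protocol} for $\sigma$ is a finite sequence of rounds that starts from $\tau$ and ends with transcripts that contain the spin of the variable of their edge. We require that $\cG$ acts on the symbols and preserves the joint law of spins and transcripts. A protocol merely describes a process that is already given. But if its mismatch is small, then the nodes can generate the conversation by themselves (Appendix~\ref{Apx_sim}).

\begin{lemma}\label{Lemma_sim}
Suppose that $\sigma$ has a protocol of total mismatch at most $\eta$. Then Proposition~\ref{Prop_alg} holds for the underlying chain with $\eps=C\eta^{1/4}$, where $C$ depends only on $k$ and $d$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop_alg}]
Take the chain from Proposition~\ref{Prop_front} and a large $T$. First flood the positions to obtain $Y^{0,T}$. Then for $x=1,\ldots,L$, let the variables at position $x$ send their spins while the others send a blank, and flood to obtain $Y^{x,T}$. Only the announcements use fresh entropy. By martingale convergence, the fresh entropy of the $x$th announcement tends to $A_x/L$ as $T\to\infty$. Hence, for large $T$ the total fresh entropy is below $f+\eta$. By~(\ref{eqround}) and~(\ref{eqf}), the total mismatch is below $f+\eta-B(\lambda^T)\leq\eta$. Now apply Lemma~\ref{Lemma_sim}.
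\end{proof}

\newpage
\noindent{\Large\bf Appendix}

\medskip\noindent
Appendix~\ref{Apx_prelim} collects two standard estimates. Appendices~\ref{Apx_process}--\ref{Apx_sim} prove Propositions~\ref{Prop_process} and~\ref{Prop_front} and Lemma~\ref{Lemma_sim}. Appendix~\ref{Apx_cor} derives Corollary~\ref{Cor_graphs}.

\appendix
\section{Preliminaries}\label{Apx_prelim}

Changing one clause changes $\OPT$ by at most one. Thus, exposing the clauses one at a time, the usual switching argument~\cite{Wor} and the Azuma--Hoeffding bound give
\begin{equation}\label{eqAzuma}
\Erw\exp\big(t(\OPT(\HH,\boldsymbol s)-\Erw[\OPT(\HH,\boldsymbol s)])\big)\leq\exp(Ct^2n)\qquad\text{for all real }t.
\end{equation}

Next, fix the positions of the variables, and \emph{mark} each half-edge either with a clause position or as free. For each position $z$, partition the half-edges marked $z$ into clauses uniformly at random, and choose all signs uniformly. Let $m$ be the number of clauses.

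Let $y$ label the half-edges by elements of a fixed finite set on which $\cG$ acts. Pick a random half-edge, list the labels around its variable starting from it, and apply one random element of $\cG$ to the whole list. Call the result $y_v$, and let $\tau_v$ consist of the position of this variable and the marks in the same order. Similarly, pick a random half-edge that is not free, list the values $s_h(y_h)$ around its clause, and apply one random element of $\cG$. Call the result $y_c=(y_1,\ldots,y_k)$, and let $z$ be the position of the clause. Define
$$\Sigma(y)=H(y_v|\tau_v)-\frac mn\big(kH(y_1|z)-H(y_c|z)\big).$$

\begin{lemma}\label{Lemma_first}
The probability that some labeling $y$ has $\Sigma(y)\leq-\eps$ is at most $\exp(-\eps n+o(n))$, uniformly in the marks.
\end{lemma}
\begin{proof}
There are only polynomially many empirical distributions at the variables and at the clauses, so we may fix both. As conditional entropy is concave, the random rotations and group elements can only increase it. Hence, there are at most $\exp(nH(y_v|\tau_v))$ labelings with the given statistics at the variables.

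Fix one of them, and let $m_z$ be the number of clauses at $z$. The labels in their $km_z$ slots form a random arrangement of a given multiset. Such an arrangement is an i.i.d.\ sequence conditioned on an event of probability $n^{-O(1)}$. After the random signs are applied, the entries of the i.i.d.\ sequence have the law $p_z$ of $y_1$ given $z$. Thus, the $m_z$ tuples have empirical distribution $\pi$ with probability at most $n^{O(1)}\exp(-m_z\mathrm{KL}(\pi\|p_z^{\otimes k}))$. By convexity, averaging $\pi$ over rotations and over $\cG$ only decreases the divergence. Multiplying over $z$, we obtain the bound $n^{O(1)}\exp(-m(kH(y_1|z)-H(y_c|z)))$. The union bound completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{Prop_process}}\label{Apx_process}

\subsection{Outline}

We work with random signs. Let $\mu$ be a product of finitely many chains. Let $n$ be a multiple of $|\cX|$, with equally many variables at each position. The parameters $\beta,\zeta,\theta>0$ stay fixed as $n\to\infty$.

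We sample $\Phi$ from $\pr_{\mu_t,\theta}$ for a suitable $t=t_n\to0$, and then $\sigma$ from its Gibbs measure. We first show that $\sigma$ is nearly optimal, and then that its local statistics are independent of the positions. Finally, Lemma~\ref{Lemma_first} supplies the entropy inequalities.

The following identity is immediate from the definition of $\pr_{\mu_t,\theta}$. If $\cT$ is a set of disjoint clauses and $\Psi=\prod_{c\in\cT}\psi_c$, then for any function $F$
\begin{equation}\label{eqcavity}
\Erw\bck{\one\{\cT\subset\Phi\}F(\Phi,\sigma)}=\prod_{c\in\cT}\wt_{\mu_t}(c)\cdot\Erw\left[\one\{\text{all half-edges of $\cT$ are free}\}\frac{\bck{F(\Phi\cup\cT,\sigma)\Psi}}{\bck{\Psi}^{1+\theta}}\right].
\end{equation}
In particular, the expected number of cycles of any fixed length is $O(1)$. Summing~(\ref{eqcavity}) over single clauses gives $dn/k\geq\zeta dn\,\Erw[Q(\emptyset)^k]-O(1)$. Therefore, also for $\theta=0$,
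\begin{equation}\label{eqfree}
\Erw[Q(\emptyset)]\leq\zeta^{-1/k}+o(1).
\end{equation}

\subsection{Coupling does not change the free energy}

\begin{lemma}\label{Lemma_limit}
For $\theta\geq0$ the limit $g(\theta)=\lim\frac1n\ln M_{\mu^\circ}(\theta)$ exists, and $\frac1n\ln M_{\mu_t}(\theta)\to g(\theta)$ uniformly in $t$. Moreover,
\begin{equation}\label{eqg}
-\theta(\ln q+\beta d\zeta^{-1/k})\leq g(\theta)-g(0)+\theta\beta\phi\leq C\theta^2\beta^2.
\end{equation}
\end{lemma}
\begin{proof}
The number $a_n=\ln M_{\mu^\circ}(\theta)$ does not depend on the positions and is defined for every $n$. Split the variables into blocks of sizes $n_1,n_2$, and consider the diagonal geometry with marginal $(n_1/n,n_2/n)$. Its negative moment factorizes over the blocks, and it has $\rho\leq2k^2\zeta e^{\theta\beta}$. Hence, (\ref{eqsandwich}) gives $a_{n_1+n_2}\leq a_{n_1}+a_{n_2}+O(1)$, and the limit exists by Fekete's lemma. Likewise, $\ln M_{\mu^\bullet}(\theta)=|\cX|a_{n/|\cX|}$. Thus, the second assertion follows from Lemma~\ref{Lemma_inter}.

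To prove~(\ref{eqg}), let $n$ run through a sequence that attains the $\limsup$ defining $\phi$. We have $M_{\mu^\circ}(\theta)/M_{\mu^\circ}(0)=\Erw_{\mu^\circ,0}[Z^{-\theta}]$. A formula drawn from $\pr_{\mu^\circ,0}$ can be completed to a copy of $(\HH,\boldsymbol s)$ by adding $dnQ(\emptyset)/k$ random clauses. Hence,
$$\beta\,\OPT(\HH,\boldsymbol s)\leq\ln Z\leq\beta\,\OPT(\HH,\boldsymbol s)+\beta dnQ(\emptyset)+n\ln q.$$
The upper bound in~(\ref{eqg}) now follows from~(\ref{eqAzuma}), and the lower bound from Jensen's inequality and~(\ref{eqfree}).
\end{proof}

By Jensen's inequality, $\Erw_{\mu_t,\theta}[\ln Z]\geq\theta^{-1}\ln(M_{\mu_t}(\theta)/M_{\mu_t}(2\theta))$. As $\beta\bck{\val(\sigma)}\geq\ln Z-n\ln q$, we obtain
\begin{equation}\label{eqvalue}
\frac1n\Erw\bck{\val(\sigma)}\geq\phi-\frac{2\ln q}\beta-d\zeta^{-1/k}-4C\theta\beta-o(1).
\end{equation}
Furthermore, Lemmas~\ref{Lemma_inter} and~\ref{Lemma_limit} show that $\int_0^1\Gamma(t)\,dt\to0$. Hence, we can choose $t=t_n\to0$ such that $\Gamma(t_n)\to0$. All $\gamma_\ell$ are positive, the $Q_z$ are bounded, and the $k$th power is strictly convex. Therefore,
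\begin{equation}\label{eqsync}
\Erw\bck{|Q_z(\omega)-Q(\omega)|}\to0\qquad\text{for all }z,\ \ell\geq0\text{ and }\omega\in\Omega_0^\ell.
\end{equation}

\subsection{The spins are independent of the positions}

Let $\cT_r$ be the ball of radius $2r$ around a variable of $\TT$. Its leaves are variables, and we call all its other nodes \emph{inner}. A \emph{pattern} $(a,b)$ consists of the positions $a$ of the inner nodes, and of the list $b$ of the spins of the inner variables and the signs of their half-edges.

Let $\pi_r(a,b)$ be the fraction of half-edges from whose variable, starting with that half-edge, one sees a copy of $\cT_r$ with pattern $(a,b)$ in $(\Phi,\sigma)$. Set $\pi_r(b)=\sum_a\pi_r(a,b)$ and $\delta_r=1-\sum_b\pi_r(b)$. By~(\ref{eqfree}) and the scarcity of short cycles, $\Erw[\delta_r]\leq C_r\zeta^{-1/k}+o(1)$. Write $\mu(a)$ for the probability of $a$ under the tree law. It is zero if $a$ contains $*$.

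\begin{lemma}\label{Lemma_indep}
W.h.p.\ $\sum_{a,b}|\pi_r(a,b)-\mu(a)\pi_r(b)|\leq C'\delta_r+o(1)$, where $C'$ does not depend on $\beta,\zeta,\theta$.
\end{lemma}
\begin{proof}
Let $\iota_x$ be the fraction of the variables at $x$ that occur in no clause. Let $F$ be a Lipschitz function of the vector $S=(\pi_1,\pi_r,(\iota_x)_x)$. Adding a bounded number of clauses changes $F$ by $O(1/n)$. We claim that there are bounded random variables $\Xi_b$, which do not depend on $a$ or $F$, such that
\begin{equation}\label{eqfactor}
\Erw\bck{F\,\pi_r(a,b)}=\mu(a)\,\Erw\Big\langle F\,\Xi_b\prod_{v\text{ inner}}\iota_{x_v}\Big\rangle+o(1).
\end{equation}

To see this, sum~(\ref{eqcavity}) over all copies $\cT$ of $\cT_r$ with the prescribed positions and signs. The inner variables of such a copy must be isolated in $\Phi$, and each leaf must supply a free half-edge. Dropping the condition that the variables be distinct causes an error of $o(1)$. Since $\bck\Psi$ is bounded away from zero, we can approximate $\bck\Psi^{-1-\theta}$ uniformly by polynomials in $\bck\Psi$, and write these in terms of replicas. Now multiply out the factors
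$$\psi_c(\sigma^i)=1-(1-e^{-\beta})\sum_{\omega\in\Omega_0}\prod_{h\in c}\one\{\sigma^i_h=\omega\}.$$
In each resulting term, the sum over the copies factorizes over the variables of $\cT_r$.
\begin{itemize}
\item A leaf attached to a clause at $z$ contributes a factor $Q_z(\omega)$, evaluated on some subset of the replicas. By~(\ref{eqsync}) we may replace it by $Q(\omega)$.
\item An inner variable at $x$ contributes $\mu(x)\iota_x$ times a constant that does not depend on $x$, up to $o(1)$. This is because isolated variables have i.i.d.\ spins under the Gibbs measure.
\end{itemize}
By~(\ref{eqtreelaw}), the factors $\mu(x)$ and the rest of the clause weights multiply to a constant times $\mu_t(a)=\mu(a)+o(1)$. What remains is the average of a bounded function over uniformly random leaves and fresh inner spins. It does not depend on $a$, and we call it $\Xi_b$. This proves~(\ref{eqfactor}).

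Pass to any subsequential limit of the joint law of $S$ and the $\Xi_b$. By~(\ref{eqfactor}), almost surely
\begin{equation}\label{eqproduct}
\pi_r(a,b)=\mu(a)\,\Erw[\Xi_b|S]\prod_{v\text{ inner}}\iota_{x_v},
\end{equation}
and the same holds for $r=1$. In $\cT_1$ the root is the only inner variable. Hence, the $\pi_1$-mass of the roots at $x$ is proportional to $\mu(x)\iota_x$. But this mass lies between $\mu(x)-\delta_r$ and $\mu(x)$. Thus, if $\delta_r\leq1/(2|\cX|)$, then all ratios $\iota_x/\iota_{x'}$ are $1+O(\delta_r)$, and~(\ref{eqproduct}) gives the assertion. For larger $\delta_r$ the assertion is trivial.
\end{proof}

\subsection{Passing to the limit}

On a signed tree, a \emph{frame} is a choice of an element $g_u\in\cG$ for each node $u$ such that $g_v=g_c\circ s_h$ for each edge $h=\{v,c\}$. There are exactly $|\cG|$ frames. Replacing each $\sigma(v)$ by $g_v(\sigma(v))$ makes all signs trivial and preserves each $\val_v$.

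For one of the chains in $\mu$ and for given $x,T$, label each half-edge $h=\{v,c\}$ of $\Phi$ by the position of $v$ and by $Y^{x,T}_h$, computed in the frame with $g_v=\mathrm{id}$. Use a dummy label if the surroundings of $h$ do not look like $\TT$. Applying $s_h$ to this label gives the label in the frame with $g_c=\mathrm{id}$.

Given the marks of the half-edges, $\pr_{\mu_t,0}$ is the distribution of Lemma~\ref{Lemma_first}. Moreover, $\pr_{\mu_t,\theta}\leq e^{\theta\beta dn}\pr_{\mu_t,0}$. Hence, if $\theta\beta d<\eps$, then w.h.p.\ this labeling satisfies $\Sigma\geq-\eps$.

Now fix an integer $i$. Choose $\beta$ large, then $\zeta$ large, then $\theta$ small, and finally $n$ large. Since $\val\leq n$, the bound~(\ref{eqvalue}) shows that $\val(\sigma)\geq(\phi-1/i)n$ with probability at least $1/(4di)$. By Markov's inequality and Lemma~\ref{Lemma_indep}, there is thus a pair $(\Phi_i,\sigma_i)$ with the following properties.
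\begin{itemize}
\item We have $\val(\sigma_i)\geq(\phi-1/i)n$.
\item Both $\delta_i$ and $\sum_{a,b}|\pi_i(a,b)-\mu(a)\pi_i(b)|$ are at most $1/i$.
\item All the above labelings with $T\leq i$ satisfy $\Sigma\geq-1/i$.
\end{itemize}
Along a subsequence, the empirical local distributions converge to an invariant law of positions, signs and spins on $\TT$. Under this law the positions follow the tree law of $\mu$ and are independent of the signs and spins. Applying a uniformly random frame yields a process of value at least $\phi$.

Let $\bar\tau$ be the analogue of $\tau$ for the product geometry. Under the tree law, the positions of the variables of a clause are independent given the position of the clause. Hence, by the chain rule, $\Sigma$ converges to $B(Y^{x,T},\bar\tau)-B(\bar\tau)$. The other chains are independent of $Y^{x,T}$, so this difference equals $B(Y^{x,T})-B(\tau)$. It is therefore non-negative.

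We have thus found a process that works for any given finite set of chains. There are countably many chains, and both the value and the inequalities are preserved under weak limits. Compactness completes the proof of Proposition~\ref{Prop_process}.\qed

\section{Proof of Proposition~\ref{Prop_front}}\label{Apx_front}

Fix $R$ such that $\lambda=\lambda^R$ satisfies $B(\lambda)<f+\eta/2$. Let $W=j^2$ and $L=j^3$ for a large integer $j$, and set $x_0=(R+3)W$. The constants implicit in $O(\cdot)$ depend on $R$ but not on $j$.

The two kernels $\mu(z|x)$ and $\mu(x|z)$ of the chain are uniform distributions on intervals whose endpoints are non-decreasing in the argument. Thus, positions on $\TT$ can be coupled monotonically. In particular, $A_{x+1}\leq A_x$. Indeed, if we start from $x+1$ and subtract one from all positions, we obtain the chain on $\{0,\ldots,L-1\}$ started from $x$. It can be coupled to stay below the original chain, so more spins are revealed. As $A_x\leq\ln q$ and $x_0=o(L)$, it suffices to prove that
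\begin{equation}\label{eqgoal}
A:=A_{x_0+1}\leq B(\lambda)+O(1/j).
\end{equation}

\smallskip\noindent{\bf\em The conditional Bethe entropy.}
Call a variable \emph{revealed} if its position is at most $x_0$. An edge $e=\{v,c\}$ splits $\TT$ into two branches. Let $\cV_x$ be the random set of revealed variables in the branch of $v$, given that $v$ is at $x$. Define $\cC_z$ likewise for the branch of $c$. By monotone coupling, we can arrange that $\cV_x\supset\cV_{x+1}$ and $\cC_z\supset\cC_{z+1}$.

For independent $\cV_x,\cC_z$, let $E(x,z)$ be the expected conditional entropy of $\lambda_e$ given the spins in $\cV_x\cup\cC_z$. This is defined for all $1\leq x\leq L$ and $1\leq z<L+W$. It is $O(1)$ and non-decreasing in both arguments. Similarly, let $F_v(x)$ and $F_c(z)$ be the expected conditional entropies of $\lambda_v$ and $\lambda_c$ given the revealed spins, for a node at $x$ or at $z$. For $W\leq x\leq L$ put
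$$F(x)=F_v(x)+\frac dkF_c(x)-dF_e(x),\qquad\text{where}\quad F_e(x)=\frac1W\sum_{i=0}^{W-1}E(x,x+i).$$

Let $Y=Y^{x_0,T}$. By Fact~\ref{Fact_flood}, $B(\lambda,Y)\leq B(\lambda,\tau)=B(\lambda)+B(\tau)$. By Proposition~\ref{Prop_process}, $B(Y)\geq B(\tau)$. Subtracting, we find
$$H(\lambda_v|Y_v)+\frac dkH(\lambda_c|Y_c)-dH(\lambda_e|Y_e)\leq B(\lambda).$$
Let $T\to\infty$. Since $\mu(z)=1/L$ for $W\leq z\leq L$, we obtain
\begin{equation}\label{eqsum}
\sum_{x=W}^LF(x)\leq L\,B(\lambda)+O(W).
\end{equation}

\smallskip\noindent{\bf\em Shifting by one position.}
Let $\Delta(x,z)=E(x+1,z)-E(x,z)\geq0$, and let $W\leq x<L$. We claim that
\begin{align}
F_v(x+1)-F_v(x)&\geq\frac dW\big[E(x,x+W)-E(x,x)\big]+\one\{x=x_0\}A-O(W^{-2}),\label{eqv}\\
F_c(x+1)-F_c(x)&\geq\frac kW\sum_{i=1}^W\Delta(x+1-i,x+1)-O(W^{-2}),\label{eqc}\\
F_e(x+1)-F_e(x)&=\frac1W\sum_{i=1}^W\Delta(x,x+i)+\frac1W\big[E(x,x+W)-E(x,x)\big].\label{eqe}
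\end{align}
The identity~(\ref{eqe}) is immediate.

For~(\ref{eqv}), note that a variable at $x$ sees $d$ independent sets $\cC_{x+U_i}$, with $U_i$ uniform on $\{0,\ldots,W-1\}$. Replace them by the smaller sets $\cC_{x+1+U_i}$ one at a time. The $i$th replacement raises the conditional entropy of $\lambda_v$ by a conditional mutual information. Since $\lambda_v$ contains the label of the $i$th edge, this is at least the increase for that label alone.

On averaging over $U_i$, the latter increase telescopes to $[E'(x+W)-E'(x)]/W$. Here $E'(z)$ is defined like $E(x,z)$, except that some of the other $d-1$ offsets are uniform on $\{1,\ldots,W\}$. This changes their joint law by at most $d/W$ in total variation, so $E'(z)=E(x,z)+O(1/W)$. Finally, if $x=x_0$, then $v$ itself ceases to be revealed. As $\lambda_v$ contains $\sigma(v)$, this raises the entropy by exactly $A$. This proves~(\ref{eqv}).

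The same argument applies to the $k$ branches of a clause, where we compare the hybrid with a clause at $x+1$. Each branch contributes at least $[E(x+1,x+1)-E(x+1-W,x+1)]/W-O(W^{-2})$. This is~(\ref{eqc}).

Now define the flux across $x$ as
$$J(x)=\frac dW\sum_{1\leq y<x<z\leq y+W}\Delta(y,z).$$
Then $J(x+1)-J(x)=\frac dW\sum_{i=1}^W[\Delta(x,x+i)-\Delta(x+1-i,x+1)]$. Thus, (\ref{eqv})--(\ref{eqe}) give
$$(F+J)(x+1)-(F+J)(x)\geq\one\{x=x_0\}A-O(W^{-2}).$$
By the choice of $x_0$, all spins that occur in the definitions of $F(W)$ and $J(W)$ are revealed. Hence $F(W)=J(W)=0$, and so $F(x)+J(x)\geq\one\{x>x_0\}A-O(L/W^2)$ for $W\leq x\leq L$.

It remains to bound the flux. Let $\hat E(z)=E(\min\{z,L\},z)$ for $z\geq1$, and $\hat E(z)=0$ otherwise. Each pair $(y,z)$ contributes to at most $W$ of the $J(x)$. By monotonicity of $E$,
$$\sum_{x\leq L}J(x)\leq d\sum_{z=1}^{L+W-1}\big[\hat E(z)-\hat E(z-W)\big]=O(W).$$
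Summing over $x$ and using~(\ref{eqsum}), we get $(L-x_0)A\leq L\,B(\lambda)+O(W+L^2/W^2)$. This is~(\ref{eqgoal}).\qed

\section{Proof of Lemma~\ref{Lemma_sim}}\label{Apx_sim}

Write the transcript of an edge as $y=(y_0,y_1,\ldots)$, where $y_0=\tau_e$. Let $P_e$ be its law under the protocol, and let $P_u$ be the joint law of the transcripts around a node $u$. Conditional distributions on null events are taken to be uniform.

The \emph{reference strategy} of one end of an edge draws each of its symbols from $P_e(y_t|y_0,\ldots,y_{t-1})$. For a partial transcript $y$, let $K_u(y)$ be the product of these probabilities over the symbols sent by $u$. The \emph{node strategy} of $u$ draws its symbols on all its edges jointly, from their conditional law under $P_u$ given all its transcripts so far.

Let $\tilde P_u$ be the law of the transcripts around $u$ when the node strategy faces independent reference strategies. By the chain rule, $n_u\mathrm{KL}(P_u\|\tilde P_u)$ is the total mismatch of the rounds in which $u$ receives. Hence, by Pinsker's inequality,
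\begin{equation}\label{eqTV}
\|P_u-\tilde P_u\|_{\mathrm{TV}}\leq\delta^2,\qquad\text{where }\delta=(k\eta)^{1/4}.
\end{equation}
We may assume that $\delta<1$. If all nodes simply ran their node strategies, these small errors could be amplified from round to round. We prevent this by making each node look \emph{exactly} like a reference strategy to its neighbors.

\smallskip\noindent{\bf\em The algorithm.}
Fix an edge at $u$ and a partial transcript $y$. Suppose that $u$ runs the node strategy, faces reference strategies on its other edges, and is fed the incoming symbols of $y$ on this edge. Let $N_u(y)$ be the probability, given $y_0$, that it produces the outgoing symbols of $y$. Then $N_u(y)/K_u(y)$ is the ratio of the probabilities of $y$ under $\tilde P_u$ and $P_u$.

Every node $u$ runs its node strategy internally. Initially it \emph{cuts} each of its edges independently with probability $\delta$. It also cuts an edge as soon as its next symbol would lead to $N_u(y)>(1+\delta)K_u(y)$. On an uncut edge the internal strategy talks to the actual neighbor. On a cut edge it continues with a private simulation of the neighbor's reference strategy. On a free half-edge it does so from the start, with a privately sampled clause position.

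The actual neighbor on a cut edge is served as follows. Let $G(y)=(1-\delta)N_u(y)$ if neither $y$ nor any prefix of $y$ triggers a cut, and $G(y)=0$ otherwise. Then $K_u-G\geq0$. After the actual transcript $y$, the node sends the symbol $a$ with probability proportional to $(K_u-G)(ya)$.

At the end, each variable draws its spin from the conditional law, under the protocol, given its internal transcripts. On a signed formula, symbols are translated by $s_h$ on their way from the variable to the clause, and by $s_h^{-1}$ on the way back. All rules commute with $\cG$. Hence, on a tree we may pass to a frame and assume that the signs are trivial. The number of rounds is bounded, so the first property in Proposition~\ref{Prop_alg} holds for a suitable $r$.

\smallskip\noindent{\bf\em The analysis.}
We claim that on a tree, given $y_0$, the branch behind each end $u$ of an edge behaves exactly like the reference strategy of $u$. We use induction on the number $t$ of rounds. Under the tree law, distinct branches at $u$ are independent given the positions of their edges. By the induction hypothesis, the internal strategy of $u$ therefore faces independent reference strategies on its other edges during the first $t-1$ rounds, whether these edges are cut or not.

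Consequently, when it is fed the incoming symbols of $y$, the node $u$ produces $y$ without cutting with probability $G(y)$. By induction, it produces $y$ with total probability $K_u(y)$. Suppose that $u$ sends the next symbol. The probability of having produced $y$ and of having cut the edge by then is
$$K_u(y)-\sum_aG(ya)=\sum_a(K_u-G)(ya).$$
Thus, $u$ produces $ya$ with total probability $G(ya)+(K_u-G)(ya)=K_u(ya)$. This proves the claim.

It follows that the internal transcripts of each node $u$ have the law $\tilde P_u$. Let $\mathcal A$ be the event that some prefix of the transcript on a given edge triggers a cut. Splitting $\mathcal A$ according to the shortest such prefix gives $\tilde P_u(\mathcal A)\geq(1+\delta)P_u(\mathcal A)$. By~(\ref{eqTV}), this implies $\tilde P_u(\mathcal A)\leq2\delta$. So $u$ cuts the edge with probability at most $3\delta$.

Hence, with probability $1-O(\delta)$ none of the edges of a given clause is cut at either end, and the internal transcripts of the clause and of its variables lie in the supports of $P_c$ and $P_v$. In this case the variables output the spins recorded in the transcripts of the clause. By~(\ref{eqTV}), the joint law of these spins is within $O(\delta)$ of their law under the process $\sigma$. The same holds for the spin of a single variable. Missing clauses only increase $\val_v$. Therefore, $\Erw[\val_v]\geq\phi-O(\delta)$.\qed

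\section{Proof of Corollary~\ref{Cor_graphs}}\label{Apx_cor}

For $k=2$ the multigraph $\HH$ is simple with probability bounded away from zero, and conditionally on this event it is uniform~\cite{Wor}. Thus, the first assertion follows from Theorem~\ref{Thm_tail} with trivial $\cG$ and from~(\ref{eqAzuma}).

For the second assertion, let $\phi,g$ refer to $q$-coloring with $\cG=S_q$, and let $\phi',g'$ refer to the trivial group. The assumption and~(\ref{eqAzuma}) give $\phi'=0$. In the trivial geometry, interpolate as in Lemma~\ref{Lemma_inter} between clauses with random signs and clauses with trivial signs. Averaging $Q$ over $\cG$ can only decrease $\sum_\omega Q(\omega)^k$. Hence, $g(\theta)\leq g'(\theta)$, with equality at $\theta=0$. Apply~(\ref{eqg}) to both models, divide by $\theta\beta$, and let $\theta\to0$ and then $\beta,\zeta\to\infty$. This gives $\phi\geq\phi'=0$.

Any assignment of lists of size $q$, and any $q$-fold cover, forbids a partial matching between the colors at the two ends of each edge. Extend these matchings to permutations, which amounts to choosing a signing. By Theorem~\ref{Thm_tail}, w.h.p.\ every signing admits an assignment that violates $o(n)$ edges. Uncoloring one end of each violated edge completes the proof.\qed

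\end{document}
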